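\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Qf}{\mathsf{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tail universality of Gaussian multiplicative chaos\\ for arbitrary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian multiplicative chaos (GMC) measures of an arbitrary Gaussian field, defined by their behaviour under Cameron--Martin shifts and subject to no moment condition. Below the critical parameter $\gamma_c$ every chaos is Kahane's subcritical measure up to a deterministic density, and above $\gamma_c$ there is no chaos. What remains at $\gamma_c$ is a countable sum of chaoses whose masses have slowly varying truncated means and tail exponent exactly $1$. If extra randomness is allowed, the supremum of the attainable tail exponents at $\gamma>\gamma_c$ is $\gamma_c/\gamma$. These phenomena therefore do not depend on logarithmic correlations, scale invariance or a branching structure. The proofs use a two-sided convex-order inequality for Gaussian measures tilted by a fractional power of a Laplace transform, together with the log-concavity of truncated means.
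\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $X$ be a centred Gaussian field on a standard Borel space $T$, given by a formal series
\begin{equation}\label{eq:field}
X(x)=\sum_{k\ge1}\xi_k\theta_k(x),\qquad x\in T.
\end{equation}
Here $\theta=(\theta_k)_{k\ge 1}$ is a sequence of measurable functions, and $\xi=(\xi_k)_{k\ge1}$ is the coordinate process on $\Omega=\RR^\NN$ under the standard Gaussian product measure $\PP$. We assume nothing about convergence, and write $X_n$ for the $n$-th partial sum. Expanding in a basis of the Cameron--Martin space puts generalised Gaussian fields in this form. Examples are log-correlated fields and the Hamiltonians of directed polymers in a Gaussian environment.

The theory of Gaussian multiplicative chaos (GMC), founded by Kahane \cite{Kah85}, gives a meaning to random measures of the form $e^{\gamma X(x)}\sigma(dx)$. Shamov \cite{Sha16} observed that they can be defined without reference to any renormalisation scheme.

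\begin{defi}\label{def:chaos}
A \emph{chaos} with parameter $\gamma>0$ is a measurable map $z\mapsto M(z,\cdot)$ from $\Omega$ to the finite measures on $T$ such that\footnote{It is enough that \eqref{eq:cov} holds almost surely for each fixed $h$, as in \cite{Sha16}; see Lemma \ref{lem:version}.}
\begin{equation}\label{eq:cov}
M(z+h,dx)=e^{\gamma\ip{h}{\theta(x)}}M(z,dx)
\end{equation}
for all $z\in\Omega$ and all finitely supported $h$. A \emph{sub-chaos} of $M$ is a chaos $N\le M$ with the same parameter.
\end{defi}

We write $|M|=M(T)$ and call $M$ non-zero if $\PP(|M|>0)>0$. The finite measure $\sigma_M=\EE[M/(1+|M|)]$ records which sets $M$ can charge.

The chaoses with finite mean are well understood. A finite measure $\sigma$ on $T$ is called \emph{$\gamma$-regular} if the martingale
\begin{equation}\label{eq:mart}
W^\sigma_{\gamma,n}=\int_T e^{\gamma X_n(x)-\frac{\gamma^2}{2}\EE[X_n(x)^2]}\sigma(dx)
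\end{equation}
is uniformly integrable. This happens exactly when there is a chaos with mean $\sigma$, which is then unique and is called \emph{subcritical}. For a general finite measure $\sigma$, let $R_\gamma$ be the largest set, up to null sets, on which $\sigma$ is $\gamma$-regular. We denote by $M^\sigma_\gamma$ the subcritical chaos with mean $\sigma|_{R_\gamma}$, and define the critical parameter by
\[
\gamma_c(x)=\sup\big(\{0\}\cup\{\gamma\in\QQ_{>0}: x\in R_\gamma\}\big)\in[0,\infty].
\]

Definition \ref{def:chaos} also admits measures with infinite mean. The main example comes from a field on a domain of $\RR^d$ with covariance $-\log|x-y|+f(x,y)$, with $\sigma$ the Lebesgue measure. Then $\gamma_c\equiv\sqrt{2d}$ and $M^\sigma_{\gamma_c}=0$, but an additional renormalisation produces a non-trivial critical chaos $\mu_f$ \cite{DRSV14a,DRSV14b}. To our knowledge, nothing was known about chaoses with infinite mean for a general field, not even that they can only occur at the critical parameter.

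\subsection{Main result: the phases and tail exponents of a general chaos}\label{subsec:result}
Our starting point is the following theorem of Wong.

\begin{theo}[\cite{Won19}]\label{theo:wong}
Suppose that $f$ is the difference of the covariance kernels of two continuous Gaussian fields on the closure of the domain. Then, for every Jordan measurable open set $A$ in the domain,
\[
\PP(\mu_f(A)>t)=\frac{\mathrm{Leb}(A)}{\sqrt{\pi d}\,t}+o(t^{-1}),\qquad t\to\infty.
\]
\end{theo}

In particular, $\EE[\mu_f(A);\mu_f(A)\le t]$ grows like $\log t$, whatever the function $f$. It is natural to ask how much of this universality is due to the logarithmic singularity of the covariance. We show that the exponent $1$, the slow variation of the truncated mean, and the confinement of such measures to the critical parameter all follow from \eqref{eq:cov} alone.

\begin{theo}\label{theo:main}
Let $X$ be any field of the form \eqref{eq:field}, $M$ a chaos with parameter $\gamma$, and $\sigma$ a finite measure with $\sigma_M\ll\sigma$. Then almost surely
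\[
M=\varphi M^\sigma_\gamma+\mu,
\]
where $\varphi:T\to[0,\infty)$ is deterministic and $\mu$ is a chaos with no non-zero sub-chaos of finite mean. Moreover:
\begin{itemize}
\item[(i)] $\mu$ is carried by the set $\{x:\gamma_c(x)=\gamma\}$.
\item[(ii)] $\mu$ is the sum of at most countably many non-zero chaoses $\mu_j$, for each of which
\[
t\longmapsto\EE\big[|\mu_j|;\,|\mu_j|\le t\big]
\]
is unbounded and slowly varying at infinity. In particular $\EE|\mu_j|^q<\infty$ for all $q\in(0,1)$, and
\begin{equation}\label{eq:exponent}
\limsup_{t\to\infty}\frac{\log\PP(|\mu_j|>t)}{\log t}=-1.
\end{equation}
\end{itemize}
\end{theo}

One may always take $\sigma=\sigma_M$, so the theorem applies to every chaos. When $\gamma_c$ is constant it gives three phases for the chaoses with $\sigma_M\ll\sigma$:
\begin{itemize}
\item if $\gamma<\gamma_c$, then $M=\varphi M_\gamma^\sigma$, so that Shamov's uniqueness theorem needs no moment assumption;
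\item if $\gamma=\gamma_c$, then the part of $M$ that is not subcritical is a sum of chaoses with tail exponent $1$;
\item if $\gamma>\gamma_c$, then $M=0$.
\end{itemize}

Supercritical limits do exist for log-correlated fields, but they involve randomness beyond that of the field \cite{BJRV13,MRV16}. To include them, call a random finite measure $M$, defined on some probability space carrying $\xi$, a \emph{generalised chaos} with parameter $\gamma$ if $e^{-\gamma X_n}M$ is independent of $(\xi_1,\dots,\xi_n)$ for every $n$. Every chaos is a generalised chaos. Our second result turns fractional moments at one parameter into regularity at a smaller one. Throughout, $|M|^{q-1}M$ means $0$ when $M=0$.

\begin{theo}\label{theo:transfer}
Let $M$ be a generalised chaos with parameter $\gamma$. Let $q\in(0,1]$ and $p>1$ satisfy $0<\EE|M|^{pq}<\infty$, and set
\[
\tau(dx)=\frac{\EE\big[|M|^{q-1}M(dx)\big]}{\EE|M|^q}.
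\]
Then $\tau$ is $q\gamma$-regular, and
\begin{equation}\label{eq:transfer}
\big\|M^\tau_{q\gamma}(T)\big\|_{L^p}\le\frac{\big\||M|^q\big\|_{L^p}}{\EE|M|^q}.
\end{equation}
\end{theo}

Equality holds in \eqref{eq:transfer} when $|M|$ is the exponential of a linear function of $\xi$. As a consequence of the theorem, the freezing exponent of log-correlated fields is also universal.

\begin{cor}\label{cor:freezing}
Suppose that $\gamma_c$ is $\sigma$-almost everywhere constant, $\sigma\neq0$, and $\gamma>\gamma_c$.
\begin{itemize}
\item[(i)] Every non-zero generalised chaos $M$ with parameter $\gamma$ and $\sigma_M\ll\sigma$ satisfies $\EE|M|^r=\infty$ for all $r>\gamma_c/\gamma$.
\item[(ii)] For each $\alpha\in(0,\gamma_c/\gamma)$ there is such an $M$ for which the positive moment $\EE|M|^r$ is finite exactly when $r<\alpha$.
\end{itemize}
\end{cor}

\paragraph{On the form of the tail estimate.}
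A decomposition into pieces is needed for any moment bound at this level of generality. For example, the chaos $\sum_{j\ge1}e^{j^2(\xi_j-j)}\delta_j$ on $T=\NN$ is almost surely finite and has no positive moment. The slowly varying function is not universal either. In Appendix \ref{app:sharp} we construct, for any $\epsilon(t)\to0$, a chaos all of whose non-zero sub-chaoses have tails exceeding $t^{-1+\epsilon(t)}$ for arbitrarily large $t$.

\paragraph{On existence and uniqueness at criticality.}
We do not determine which fields have a chaos with infinite mean at $\gamma_c$. Nor do we prove that such a chaos is unique up to a deterministic density. This is why (ii) is stated for sub-chaoses rather than for restrictions to subsets of $T$. Both questions remain open for general fields.

\subsection{Previous work and our approach}
Shamov \cite{Sha16} proved uniqueness and approximation theorems for arbitrary covariances under the assumption that the mean of the chaos is $\sigma$-finite. Without this assumption, the literature concerns fields with an approximate branching structure. For log-correlated fields, the critical chaos was constructed and shown to be independent of the approximation in \cite{DRSV14a,DRSV14b,JS17,Pow18,Lac24a}, and singular reference measures were treated in \cite{Lac24b}. Its tail was found in \cite{BKNSW15,Won19}. Recent work on its finer properties, such as \cite{CCFG26,Won26}, stays within this class.

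The closest analogue of Theorem \ref{theo:main} and Corollary \ref{cor:freezing} is the theory of fixed points of the smoothing transform \cite{DL83,ABM12}. There, solutions that are functions of the weights have exponent one, up to slow variation, and the others are obtained by stable subordination. Those proofs rely on independence between subtrees and on renewal theory. A general field has no scales and no subtrees, and we use convexity in their place: by \eqref{eq:cov}, $\log|M|$ is a convex function of any finite set of Gaussian coordinates. The proof has three steps.
\begin{itemize}
\item[(i)] We tilt $\PP$ by $|M|^q$ and show that the law of $\xi$ then lies, in the convex order, between two mixtures of shifted Gaussian measures. The lower bound gives Theorem \ref{theo:transfer}.
\item[(ii)] We show that the truncated mean is a mixture of functions that are log-concave in $\log t$. A variational argument removes the components that grow too fast. Because a chaos is a function of $\xi$, it becomes concentrated after conditioning on finitely many coordinates, and so the argument does not remove everything. This gives the exponent $1$.
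\item[(iii)] Steps (i) and (ii) exclude chaoses above $\gamma_c$. Below $\gamma_c$, the upper bound in step (i) controls the $q$-th moments of suitably reweighted chaoses uniformly as $q\uparrow1$, which produces a sub-chaos of finite mean.
\end{itemize}

Step (i) uses Gaussian interpolation in the manner of Slepian and Kahane. Its lower bound is related to Hu's correlation inequality for convex functions \cite{Hu97}, and its upper bound to Harg\'e's inequality \cite{Har04}. The idea of extracting distributional information from the convexity of a function of Gaussian variables appears in \cite{PV18}, and it has been applied to negative moments of GMC in \cite{LX26}. The removal of a bad part in step (ii) is in the spirit of the Nikishin--Maurey factorisation theorems, and the reweighting in step (iii) is a variant of the Fortet--Sinkhorn iteration.

\subsection{Maxima of Gaussian processes}\label{subsec:max}
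One reason for the interest in critical chaos is that it governs the extremes of the discrete Gaussian free field \cite{BL20}. Letting $\gamma\to\infty$ in Theorem \ref{theo:transfer} gives a link between maxima and chaos that holds for every Gaussian process.

\begin{cor}\label{cor:max}
Let $(X(x))_{x\in T}$ be a centred Gaussian vector indexed by a finite set. Let $X^*$ be its maximum and $x^*$ a uniformly chosen maximiser. For $\lambda>0$ set $\tau_\lambda(x)=\EE[e^{\lambda X^*};x^*=x]/\EE[e^{\lambda X^*}]$. Then for every $p>1$,
\[
\Big\|\sum_{x\in T}\tau_\lambda(x)\,e^{\lambda X(x)-\frac{\lambda^2}{2}\EE[X(x)^2]}\Big\|_{L^p}\le\frac{\|e^{\lambda X^*}\|_{L^p}}{\EE[e^{\lambda X^*}]}.
\]
\end{cor}

The right-hand side does not change when $X^*$ is recentred. Suppose that a sequence of Gaussian processes has tight recentred maxima with upper tails at most $Ce^{-\lambda_0t}$. Then for each $\lambda<\lambda_0$ the chaoses on the left-hand side are bounded in $L^p$ for all $p<\lambda_0/\lambda$. If the processes are invariant under transitive groups, the measures $\tau_\lambda$ are uniform. In that case the decay rate of the tail of the maximum cannot exceed the critical parameter of the chaos.

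\subsection{Outline of the paper}
Section \ref{sec:prelim} collects facts about subcritical chaos, sub-chaoses and log-concavity. The results stated above are proved in Section \ref{sec:proof}. Appendix \ref{app:sharp} shows that the estimate \eqref{eq:exponent} admits no universal rate.

\section{Preliminaries}\label{sec:prelim}
For a sequence $z$ we write $z_{\le n}=(z_1,\dots,z_n)$ and $z_{>n}=(z_{n+1},\dots)$, and we let $\Fa_n=\sigma(\xi_{\le n})$. For a chaos, \eqref{eq:cov} gives
\begin{equation}\label{eq:factor}
M(z,dx)=e^{\gamma\ip{z_{\le n}}{\theta_{\le n}(x)}}M\big((0,z_{>n}),dx\big).
\end{equation}
Thus, for fixed $z_{>n}$, the total mass is a Laplace transform in $z_{\le n}$. In particular it is log-convex in $z_{\le n}$.

\subsection{Subcritical chaos}
We first justify the footnote to Definition \ref{def:chaos}.

\begin{lem}\label{lem:version}
If \eqref{eq:cov} holds almost surely for each finitely supported $h$, then $M$ agrees almost surely with a chaos.
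\end{lem}

\begin{proof}
By Fubini's theorem, $e^{-\gamma X_n}M$ agrees almost surely with a function $\widetilde M_n$ of $z_{>n}$. The set where the sequence $e^{\gamma X_n}\widetilde M_n$ is eventually constant has full measure and is invariant under finitely supported shifts. On this set the eventual value satisfies \eqref{eq:cov} exactly. For almost every $z$, its total mass is finite at $z+h$ for all finitely supported rational $h$, and hence for all finitely supported $h$ by convexity. We set the measure equal to zero at all other $z$.
\end{proof}

For a finite measure $\sigma$ and $\beta\in\RR$, let $Q_\beta^\sigma$ be the image of $\PP\otimes\sigma$ under $(z,x)\mapsto z+\beta\theta(x)$. Its density on $\Fa_n$ is the martingale $W^\sigma_{\beta,n}$ of \eqref{eq:mart}. Hence $\sigma$ is $\gamma$-regular if and only if $Q^\sigma_\gamma\ll\PP$. The following facts are standard; see \cite{Kah85,Sha16}.

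\begin{lem}\label{lem:sub}
\begin{itemize}
\item[(a)] A finite measure that is absolutely continuous with respect to a countable sum of $\gamma$-regular measures is $\gamma$-regular.
\item[(b)] If $\sigma$ is $\gamma$-regular and $|\beta|\le\gamma$, then $Q^\sigma_\beta\ll\PP$ and $\|dQ^\sigma_\beta/d\PP\|_{L^p}\le\|dQ^\sigma_\gamma/d\PP\|_{L^p}$ for all $p\ge1$.
\item[(c)] A chaos with parameter $\gamma$ and finite mean $\sigma$ exists if and only if $\sigma$ is $\gamma$-regular. It is almost surely unique, and its total mass is $dQ^\sigma_\gamma/d\PP$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the criterion $Q_\gamma^\sigma\ll\PP$. For (b), put $\rho=\beta/\gamma$. The Ornstein--Uhlenbeck kernel $z\mapsto\rho z+\sqrt{1-\rho^2}\,\xi$ maps $Q_\gamma^\sigma$ to $Q_\beta^\sigma$ and is a symmetric contraction on $L^p(\PP)$.

For (c), if $M$ has mean $\sigma$, then \eqref{eq:factor} gives $\EE[M(A)\mid\Fa_n]=W^{\sigma|_A}_{\gamma,n}$ for all measurable $A$. This proves regularity, uniqueness and the formula for the mass. Conversely, if $\sigma$ is regular, disintegrate the image of $\PP\otimes\sigma$ under $(z,x)\mapsto(z+\gamma\theta(x),x)$ as $\PP(dz)M(z,dx)$. The Cameron--Martin formula gives \eqref{eq:cov} almost surely, and Lemma \ref{lem:version} applies.
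\end{proof}

Part (a) shows that the maximal set $R_\gamma$ exists, and that every $\gamma$-regular measure $\sigma'\ll\sigma$ is carried by $R_\gamma$. If $\sigma'\ll\sigma$ is $\beta$-regular for all $\beta<\gamma$, it is therefore carried by $\{\gamma_c\ge\gamma\}$.

\subsection{Sub-chaoses}
The sub-chaoses of a chaos $M$ are stable under monotone limits, and $M-N$ is a sub-chaos whenever $N$ is. We measure the size of a sub-chaos by
\[
\|N\|_M=\EE\big[|N|/(1+|M|)\big].
\]
This quantity is additive, at most $1$, and vanishes only if $N=0$ almost surely.

\begin{lem}\label{lem:exhaust}
Let $\Ca$ be any class of chaoses. Every chaos $M$ can be written as $M=\sum_jN_j+N_\infty$, where the sum is at most countable, each $N_j$ is a non-zero member of $\Ca$, and $N_\infty$ is a chaos with no non-zero sub-chaos in $\Ca$.
\end{lem}

\begin{proof}
As long as it is possible, choose a non-zero $N_j\in\Ca$ below $M-\sum_{i<j}N_i$ whose size is at least half the supremum of the available sizes. If the process does not stop, then $\|N_j\|_M\to0$. A non-zero member of $\Ca$ below the remainder would have been available at every step, which is impossible.
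\end{proof}

Let $\Ga_n$ be the $\sigma$-field on $T\times\Omega$ generated by $(x,z_{>n})$, and let $\Ga_\infty=\bigcap_n\Ga_n$. The indicator of a set $B\in\Ga_\infty$ is unchanged by finitely supported shifts of $z$. Hence $1_B(x,z)N(z,dx)$ is a sub-chaos of $N$, which we denote by $1_BN$.

\subsection{Log-concavity of truncated means}
We use Pr\'ekopa's theorem \cite{Pre73} in the following form: if $F:\RR^n\to[-\infty,\infty)$ is convex and $\eta$ is a Gaussian vector, then $\ell\mapsto\PP(F(\eta)\le\ell)$ is log-concave.

Given a non-zero chaos $N$, define a finite measure on $T\times\Omega$ and a family of conditional expectations by
\[
\Qf(dx,dz)=e^{-|N(z)|}N(z,dx)\PP(dz),\qquad H(s)=\Qf\big[e^{|N|}1_{\{|N|\le s\}}\,\big|\,\Ga_\infty\big],\quad s>0.
\]
Then
\begin{equation}\label{eq:H}
\EE\big[|1_BN|;\,|N|\le s\big]=\int_BH(s)\,d\Qf,\qquad B\in\Ga_\infty.
\end{equation}

\begin{lem}\label{lem:logconcave}
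For $0<s_1<s_2<s_3$, we have $\Qf$-almost everywhere on $\{H(s_1)>0\}$ that
\begin{equation}\label{eq:three}
\frac{H(s_3)}{H(s_2)}\le\left(\frac{H(s_2)}{H(s_1)}\right)^{\log(s_3/s_2)/\log(s_2/s_1)}.
\end{equation}
\end{lem}

\begin{proof}
Let $H_n(s)$ be defined like $H(s)$, with $\Ga_n$ in place of $\Ga_\infty$. By \eqref{eq:factor} and the Gaussian shift formula,
\[
H_n(s)=c_n(x,z_{>n})\,\PP\Big(\big|N\big(\xi_{\le n}+\gamma\theta_{\le n}(x),\,z_{>n}\big)\big|\le s\Big),
\]
where the probability is over $\xi_{\le n}$ and $c_n\in(0,\infty)$ does not depend on $s$. By Pr\'ekopa's theorem, $\ell\mapsto H_n(e^\ell)$ is log-concave. Thus $H_n(s_2)\ge H_n(s_1)^{1-u}H_n(s_3)^u$ with $u=\log(s_2/s_1)/\log(s_3/s_1)$. The reverse martingale theorem gives $H_n(s_i)\to H(s_i)$ almost everywhere, and \eqref{eq:three} follows by rearranging.
\end{proof}

\begin{rem}
It is pointed out in \cite{Won19} that the estimate $\EE[Ze^{-\lambda Z}]\sim c\log(1/\lambda)$, as $\lambda\to0$, does not in general imply $\PP(Z>t)\sim c/t$. Log-concavity can supply the missing Tauberian condition. Suppose that $Z$ is a limit in law of variables $c_n\int e^{\gamma Y_n(x)}dx$, with $Y_n$ stationary Gaussian trigonometric polynomials on a torus. By stationarity and Pr\'ekopa's theorem, $h(\ell)=\EE[Z;Z\le e^\ell]$ is log-concave. If the Laplace estimate holds with $c>0$, Karamata's theorem gives $h(\ell)\sim c\ell$. The concavity of $\log h$ then gives $h'(\ell)\to c$, so $Z$ even has a density asymptotic to $c/t^2$.
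\end{rem}

\section{Main proofs}\label{sec:proof}
Section \ref{subsec:convex} establishes the convex-order inequality, and Section \ref{subsec:transfer} deduces Theorem \ref{theo:transfer} and its corollaries. Sections \ref{subsec:trim} and \ref{subsec:tail} are independent of these and prove the universality of the tail exponent. Section \ref{subsec:rigid} treats parameters below the critical one, and Section \ref{subsec:end} completes the proof of Theorem \ref{theo:main}.

\subsection{A two-sided convex-order inequality}\label{subsec:convex}
Call $\phi:\RR^n\to[0,\infty)$ \emph{admissible} if it is convex and $\phi(z)\le Ce^{C|z|}$ for some $C$.

\begin{lem}\label{lem:convex}
Let $\nu$ be a non-zero finite measure on $\RR^n$ with compact support, let $Z(z)=\int e^{\ip{v}{z}}\nu(dv)$, and let $q\in(0,1]$. Let $\zeta$ have density proportional to $Z(z)^qe^{-|z|^2/2}$. Given $\zeta$, let $v,v'$ be independent with law $e^{\ip{v}{\zeta}}\nu(dv)/Z(\zeta)$. Let $\eta$ be an independent standard Gaussian vector. Then for every admissible $\phi$,
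\begin{equation}\label{eq:convex}
\EE\,\phi(\eta+qv)\ \le\ \EE\,\phi(\zeta)\ \le\ \EE\,\phi\big(\eta+v-(1-q)v'\big).
\end{equation}
\end{lem}

\begin{proof}
By mollification we may assume that $\phi$ is smooth, with derivatives of at most exponential growth. The function $m=\nabla\log Z$ is bounded, so $\zeta$ has Gaussian tails and all the expectations below converge. Note that $m(\zeta)$ is the conditional mean of $v$ and of $v'$.

Fix reals $a,b$ with $a+b=q$. Put $y=av+bv'$ and
\[
Y_\rho=\rho\zeta+\sqrt{1-\rho^2}\,\eta+(1-\rho)y,\qquad\rho\in[0,1].
\]
For $\rho\in(0,1)$, integration by parts in $\eta$ gives
\[
\frac{d}{d\rho}\EE\,\phi(Y_\rho)=\EE\ip{\nabla\phi(Y_\rho)}{\zeta-y}-\rho\,\EE\,\Delta\phi(Y_\rho).
\]
Given $(v,v')$, the density of $\zeta$ is proportional to $Z(z)^{q-2}e^{\ip{v+v'}{z}-|z|^2/2}$. Integration by parts in $\zeta$ therefore gives
\[
\EE\ip{\nabla\phi(Y_\rho)}{\zeta-v-v'+(2-q)m(\zeta)}=\rho\,\EE\,\Delta\phi(Y_\rho).
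\]
Since $2-q=(1-a)+(1-b)$, we obtain
\begin{equation}\label{eq:derivative}
\frac{d}{d\rho}\EE\,\phi(Y_\rho)=(1-a)\,\EE\ip{\nabla\phi(Y_\rho)}{v-m(\zeta)}+(1-b)\,\EE\ip{\nabla\phi(Y_\rho)}{v'-m(\zeta)}.
\end{equation}

Condition on $(\zeta,\eta,v')$. Then $Y_\rho=w+cv$, with $w$ fixed and $c=(1-\rho)a$, and $v$ has mean $m=m(\zeta)$. The conditional expectation of $\ip{\nabla\phi(Y_\rho)}{v-m}$ thus equals that of
\[
\ip{\nabla\phi(w+cv)-\nabla\phi(w+cm)}{v-m}.
\]
By the monotonicity of $\nabla\phi$, this is non-negative if $a\ge0$ and non-positive if $a\le0$. The same holds for the second expectation in \eqref{eq:derivative}, with $b$ in place of $a$.

For $(a,b)=(q,0)$ the derivative is therefore non-negative, and for $(a,b)=(1,q-1)$ it is non-positive. As $Y_0=\eta+y$ and $Y_1=\zeta$, these are the two inequalities in \eqref{eq:convex}.
\end{proof}

\begin{prop}\label{prop:sandwich}
Let $M$ be a generalised chaos with parameter $\gamma$, carried by a deterministic set on which $\theta_{\le n}$ is bounded. Let $q\in(0,1]$, suppose that $\EE|M|^q<\infty$, and put $\tau_q=\EE[|M|^{q-1}M]$. Then for every admissible $\phi$, viewed as a function of $z_{\le n}$,
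\begin{equation}\label{eq:sandwich}
\int\phi\,dQ^{\tau_q}_{q\gamma}\ \le\ \EE\big[|M|^q\phi(\xi_{\le n})\big]\ \le\ \max_{\pm}\int\phi\,dQ^{\tau_q}_{\pm(2-q)\gamma}.
\end{equation}
\end{prop}

\begin{proof}
Let $\nu$ be the image of $e^{-\gamma X_n}M$ under $\gamma\theta_{\le n}$. It is independent of $\xi_{\le n}$, and $|M|=Z(\xi_{\le n})$ in the notation of Lemma \ref{lem:convex}. Apply that lemma conditionally on $\nu\ne0$. In the upper bound, use that $\eta+v-(1-q)v'$ is the convex combination
\[
\frac{1}{2-q}\big(\eta+(2-q)v\big)+\frac{1-q}{2-q}\big(\eta-(2-q)v'\big),
\]
and that $v$ and $v'$ have the same law. Now multiply by $\EE[|M|^q\mid\nu]$ and average over $\nu$. The resulting distribution of $v$ is the image of $\tau_q$ under $\gamma\theta_{\le n}$, which gives \eqref{eq:sandwich}.
\end{proof}

\subsection{From fractional moments to regularity}\label{subsec:transfer}
\begin{proof}[Proof of Theorem \ref{theo:transfer}]
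Fix $n$, and assume first that $M$ is carried by a set on which $\theta_{\le n}$ is bounded. The function $W=W^\tau_{q\gamma,n}$ of $z_{\le n}$ is log-convex and grows at most exponentially, so $W^{p-1}$ is admissible. The lower bound in \eqref{eq:sandwich} and H\"older's inequality give
\[
\EE[W^p]=\int W^{p-1}dQ^\tau_{q\gamma}\le\frac{\EE[|M|^qW^{p-1}]}{\EE|M|^q}\le\frac{\||M|^q\|_{L^p}}{\EE|M|^q}\,\|W\|_{L^p}^{p-1}.
\]
Since $\|W\|_{L^p}<\infty$, we conclude that
\begin{equation}\label{eq:Wn}
\|W^\tau_{q\gamma,n}\|_{L^p}\le\frac{\||M|^q\|_{L^p}}{\EE|M|^q}.
\end{equation}

In general, apply this to the restriction of $M$ to $\{|\theta_{\le n}|\le R\}$ and let $R\to\infty$. By dominated convergence, the right-hand sides converge and the corresponding measures $\tau^R$ converge to $\tau$ in total variation. Hence $W^{\tau^R}_{q\gamma,n}\to W^\tau_{q\gamma,n}$ in $L^1$, and \eqref{eq:Wn} follows from Fatou's lemma. The martingale is bounded in $L^p$, which proves the theorem.
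\end{proof}

The measure $\tau$ has the same null sets as $\sigma_M$. We use this without further comment.

\begin{proof}[Proof of Corollary \ref{cor:freezing}]
Suppose that $\EE|M|^r<\infty$ for some $r>\gamma_c/\gamma$, and choose $q$ with $\gamma_c/\gamma<q<\min(r,1)$. Theorem \ref{theo:transfer} with $p=r/q$ gives a non-zero $q\gamma$-regular measure $\tau\ll\sigma$. This contradicts $q\gamma>\gamma_c$ and proves (i).

For (ii) we use the subordination of \cite{BJRV13}. Given $\xi$, let $M=\sum_iu_i\delta_{x_i}$, where $(x_i,u_i)$ is a Poisson process with intensity $M^\sigma_{\alpha\gamma}(dx)\,u^{-1-\alpha}du$. The measure $e^{-\gamma X_n}M$ has the same form, with $M^\sigma_{\alpha\gamma}$ replaced by $e^{-\alpha\gamma X_n}M^\sigma_{\alpha\gamma}$. The latter depends only on $\xi_{>n}$, so $M$ is a generalised chaos. Its mass has the law of $|M^\sigma_{\alpha\gamma}|^{1/\alpha}S$, where $S$ is an independent positive $\alpha$-stable variable. Since $\EE|M^\sigma_{\alpha\gamma}|=\sigma(T)\in(0,\infty)$, the claim follows.
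\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Apply Theorem \ref{theo:transfer} to $M=\sum_xe^{\gamma X(x)}\delta_x$ with $q=\lambda/\gamma$, and let $\gamma\to\infty$. We have $e^{\lambda X^*}\le|M|^q\le(\#T)^qe^{\lambda X^*}$, and $M/|M|$ tends to the uniform measure on the maximisers. Dominated convergence gives the result.
\end{proof}

\subsection{The trimming lemma}\label{subsec:trim}
The next lemma removes the part of a chaos that contributes too much to its large values, and bounds what is lost.

\begin{lem}\label{lem:trim}
Let $M$ be a chaos and $a>0$. Let $g:[0,\infty)\to(0,\infty)$ be bounded and left-continuous, and put $U(s)=\int_0^sg$. Suppose that
\begin{equation}\label{eq:budget}
\EE\,U(|M|)<\EE[|M|\wedge a].
\end{equation}
Then $M$ has a non-zero sub-chaos $N$ such that
\begin{equation}\label{eq:KKT}
\EE\big[g(|N|)\,|1_BN|\big]\le\EE\big[|1_BN|;\,|N|\le a\big]\qquad\text{for all }B\in\Ga_\infty.
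\end{equation}
\end{lem}

\begin{proof}
Set $J(N)=\EE[U(|N|)-|N|\wedge a]$, and let $\Wa$ be the set of sub-chaoses $N$ with $J(N)\le J(M)$. By \eqref{eq:budget}, $J(M)<0$, so every member of $\Wa$ is non-zero. By dominated convergence, $\Wa$ is closed under decreasing limits.

Starting from $N_0=M$, choose $N_{j+1}\in\Wa$ below $N_j$ with
\[
\|N_{j+1}\|_M\le\inf\{\|N'\|_M:N'\in\Wa,\ N'\le N_j\}+2^{-j}.
\]
The limit $N$ belongs to $\Wa$ and is minimal: any $N'\in\Wa$ with $N'\le N$ has the same size as $N$, and so equals $N$ almost surely.

Fix $B\in\Ga_\infty$, and write $Z=|N|$ and $Z'=|1_BN|\le Z$. We may assume that $1_BN$ is non-zero. For $t\in(0,\frac12)$, minimality shows that $N-t1_BN\notin\Wa$. Hence $J(N-t1_BN)>J(N)$, that is,
\[
\EE\,\frac{U(Z)-U(Z-tZ')}{t}<\EE\,\frac{Z\wedge a-(Z-tZ')\wedge a}{t}.
\]
As $t\downarrow0$, the integrand on the left is non-negative and tends to $g(Z)Z'$. The integrand on the right is at most $Z'1_{\{Z\le2a\}}\le2a$ and tends to $Z'1_{\{Z\le a\}}$. Fatou's lemma and dominated convergence give \eqref{eq:KKT}.
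\end{proof}

Let $H$ be the family associated with $N$ in \eqref{eq:H}. Then \eqref{eq:KKT} has the following consequence: for $0\le s<s'$ and with $H(0)=0$,
\begin{equation}\label{eq:KKT2}
\Big(\inf_{(s,s']}g\Big)\big(H(s')-H(s)\big)\le H(a)\qquad\Qf\text{-almost everywhere}.
\end{equation}

\subsection{Universality of the tail exponent}\label{subsec:tail}
We apply the trimming lemma twice, first to obtain moments and then to obtain slow variation. The first application is where we use that a chaos is a function of $\xi$.

\begin{lem}\label{lem:onemoment}
For each $q\in(0,1)$, every non-zero chaos $M$ has a non-zero sub-chaos with finite $q$-th moment.
\end{lem}

\begin{proof}
Fix $\kappa\in(0,1-q)$. Choose $a>0$ such that the event $E=\{a/2<|M|\le a\}$ has positive probability, and choose $\delta>0$ so small that
\begin{equation}\label{eq:delta}
2a\delta/\kappa+\delta<(1-\delta)a/2.
\end{equation}
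By L\'evy's zero--one law, $\PP(E\mid\Fa_k)\to1_E$ almost surely. Hence there are $k$ and $z^*\in\RR^k$ such that $M^*(z_{>k})=M(z^*,z_{>k})$ satisfies
\[
\PP(a/2<|M^*|\le a)\ge1-\delta.
\]
Note that $M^*$ is a chaos for the field $\sum_{j>k}\xi_j\theta_j$.

Take $g(s)=\kappa^{-1}1_{(a,ea]}(s)+\delta e^{-s}$. Then
\[
\EE\,U(|M^*|)\le\kappa^{-1}(e-1)a\,\PP(|M^*|>a)+\delta\le2a\delta/\kappa+\delta,
\]
while $\EE[|M^*|\wedge a]\ge(1-\delta)a/2$. By \eqref{eq:delta}, Lemma \ref{lem:trim} applies and gives a non-zero sub-chaos $N$ of $M^*$. From \eqref{eq:KKT2} we obtain, almost everywhere,
\[
H(ea)\le(1+\kappa)H(a)\qquad\text{and}\qquad\delta e^{-s}H(s)\le H(a).
\]
The second bound shows that $H(s)=0$ on $\{H(a)=0\}$. On the complement we use the first bound and \eqref{eq:three} with $(s_1,s_2,s_3)=(a,ea,e^ja)$. In both cases $H(e^ja)\le(1+\kappa)^jH(a)$ for all integers $j\ge1$. Integrating, we get
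\[
\EE\big[|N|;|N|\le e^ja\big]\le e^{\kappa j}\,\EE\big[|N|;|N|\le a\big]\le ae^{\kappa j}.
\]
Therefore
\[
\EE|N|^q\le a^q+\sum_{j\ge1}(e^{j-1}a)^{q-1}ae^{\kappa j}<\infty.
\]

It remains to restore the first $k$ coordinates. Choose $R$ such that $N$ charges $A=\{|\theta_{\le k}|\le R\}$ with positive probability, and put
\[
M'(z,dx)=1_A(x)\,e^{\gamma\ip{z_{\le k}-z^*}{\theta_{\le k}(x)}}N(z_{>k},dx).
\]
This is a non-zero sub-chaos of $M$, and $|M'|\le e^{\gamma R|\xi_{\le k}-z^*|}|N|$. The two factors are independent, so $\EE|M'|^q<\infty$.
\end{proof}

\begin{lem}\label{lem:allmoments}
Every non-zero chaos $M$ has a non-zero sub-chaos with finite moments of all orders $q\in(0,1)$.
\end{lem}

\begin{proof}
Fix $q$. By Lemmas \ref{lem:exhaust} and \ref{lem:onemoment}, any sub-chaos $N$ of $M$ is almost surely a countable sum of chaoses with finite $q$-th moment. The partial sums have finite $q$-th moment, and their sizes tend to $\|N\|_M$. We can therefore construct $M=N_1\ge N_2\ge\cdots$ such that $\|N_j\|_M>\|M\|_M/2$ and $\EE|N_j|^{1-1/j}<\infty$ for all $j\ge2$. The decreasing limit has the required properties.
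\end{proof}

\begin{prop}\label{prop:slow}
Every non-zero chaos $M$ has a non-zero sub-chaos $N$ for which $L(t)=\EE[|N|;|N|\le t]$ is slowly varying at infinity.
\end{prop}

\begin{proof}
By Lemma \ref{lem:allmoments} we may assume that $\EE|M|^q<\infty$ for all $q\in(0,1)$. Take $a=1$ and
\[
g(s)=\sum_{j\ge2}c_j(1+s)^{-1/j},
\]
with $c_j>0$ so small that $\sum_jc_j\le1$ and \eqref{eq:budget} holds. The function $g$ is continuous and decreasing, and $\log g(t)=o(\log t)$ as $t\to\infty$.

Let $N$ be given by Lemma \ref{lem:trim}. By \eqref{eq:KKT2}, $g(t)H(t)\le H(1)$ almost everywhere for each $t$. In particular $H(t)=0$ on $\{H(1)=0\}$. For $\lambda,t>1$, applying \eqref{eq:three} to $(1,t,\lambda t)$ now gives
\[
H(\lambda t)\le g(t)^{-\log\lambda/\log t}H(t)\qquad\text{almost everywhere}.
\]
The factor on the right is deterministic and tends to $1$ as $t\to\infty$. Integrating with respect to $\Qf$ shows that $L(\lambda t)/L(t)\to1$.
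\end{proof}

\subsection{Rigidity below the critical parameter}\label{subsec:rigid}
\begin{prop}\label{prop:rigid}
Let $M$ be a non-zero chaos with parameter $\gamma$, and suppose that $\sigma_M$ is $\gamma''$-regular for some $\gamma''>\gamma$. Then $M$ has a non-zero sub-chaos of finite mean.
\end{prop}

\begin{proof}
The hypothesis passes to sub-chaoses by Lemma \ref{lem:sub}(a). We may therefore make two reductions.
\begin{itemize}
\item[\textbf{R1}.] Each $\theta_k$ is bounded on $T$. Indeed, we can restrict to $\{|\theta_k|\le r_k\text{ for all }k\}$, which has positive $\sigma_M$-measure if the $r_k$ are large enough.
\item[\textbf{R2}.] $\EE|M|^q<\infty$ for all $q\in(0,1)$, by Lemma \ref{lem:allmoments}.
\end{itemize}
Fix $\gamma'\in(\gamma,\gamma'')$, let $p=\gamma''/\gamma'$, and let $p'$ be the conjugate exponent. Apply Theorem \ref{theo:transfer} to the subcritical chaos $M^{\sigma_M}_{\gamma''}$, with exponents $1/p$ and $p$. Together with Lemma \ref{lem:sub}(b), this gives a probability measure $\sigma$ equivalent to $\sigma_M$ and a constant $K<\infty$ such that
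\begin{equation}\label{eq:Lp}
\|dQ^\sigma_\beta/d\PP\|_{L^p}\le K\qquad\text{for all }|\beta|\le\gamma'.
\end{equation}
From now on, $q\in(\frac12,1)$ is close enough to $1$ that $(2-q)\gamma\le\gamma'$.

\medskip\noindent\emph{Step 1: reweighting.}
We construct a deterministic $w_q:T\to(0,1]$ such that
\begin{equation}\label{eq:wq}
\EE\big[|w_qM|^{q-1}w_qM\big]\le\sigma,\qquad\text{with equality on }\{w_q<1\}.
\end{equation}
For $w:T\to(0,1]$, let $\rho_w$ be the density of $\EE[|wM|^{q-1}M]$ with respect to $\sigma$. It is finite almost everywhere, because $\int w\rho_w\,d\sigma=\EE|wM|^q<\infty$. The map $w\mapsto\rho_w$ is decreasing. Hence the sequence
\[
u_0=1,\qquad u_{j+1}=\min(1,1/\rho_{u_j})
\]
decreases to a limit $w_q$.

To see that this limit is positive, consider $I(w)=\frac1q\EE|wM|^q+\int\log(1/w)\,d\sigma$. The concavity of $s\mapsto s^q$ gives
\[
\tfrac1q\EE|u_{j+1}M|^q\le\tfrac1q\EE|u_jM|^q+\int(u_{j+1}-u_j)\rho_{u_j}\,d\sigma.
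\]
Also, $u_{j+1}(x)$ minimises $u\rho_{u_j}(x)+\log(1/u)$ over $u\in(0,1]$. These two facts give $I(u_{j+1})\le I(u_j)$. Consequently $\int\log(1/w_q)\,d\sigma\le I(1)<\infty$, and $w_q>0$ almost everywhere.

By monotone convergence $\rho_{u_j}\uparrow\rho_{w_q}$. Thus $w_q=\min(1,1/\rho_{w_q})$, which is \eqref{eq:wq}. Taking total masses, we get
\begin{equation}\label{eq:mass}
\sigma(w_q<1)\le\EE|w_qM|^q\le1.
\end{equation}

\medskip\noindent\emph{Step 2: a bound that is uniform in $q$.}
Let $r=1/(2p')$ and $\phi_n=\EE[|M|^r\mid\Fa_n]$. By \eqref{eq:factor}, $\phi_n$ is an average of convex functions of $z_{\le n}$. By \textbf{R1} and \textbf{R2} it is admissible. Apply the upper bound in \eqref{eq:sandwich} to the chaos $w_qM$. Using \eqref{eq:wq}, \eqref{eq:Lp} and H\"older's inequality, we obtain
\[
\EE\big[|w_qM|^q\phi_n\big]\le\max_\pm\int\phi_n\,dQ^\sigma_{\pm(2-q)\gamma}\le K\|\phi_n\|_{L^{p'}}\le K\big(\EE|M|^{1/2}\big)^{1/p'}=:K'.
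\]
Since $\phi_n\to|M|^r$ almost surely, Fatou's lemma gives $\EE[|w_qM|^q|M|^r]\le K'$. Hence there is $t_0$, independent of $q$, such that
\begin{equation}\label{eq:UI}
\EE\big[|w_qM|^q;\,|M|>t_0\big]\le\tfrac14.
\end{equation}

\medskip\noindent\emph{Step 3: the limit $q\uparrow1$.}
Write $\sigma_t=\EE[1_{\{|M|\le t\}}M]$, which is a finite measure with $\sigma_t\ll\sigma$. If $\sigma(w_q=1)\ge\frac12$, then $\int w_q\,d\sigma\ge\frac12$. Otherwise \eqref{eq:mass} and \eqref{eq:UI} give $\EE[|w_qM|^q;|M|\le t_0]\ge\frac14$, and Jensen's inequality yields $\int w_q\,d\sigma_{t_0}\ge4^{-1/q}\ge\frac1{16}$. In either case,
\[
\int w_q\,d(\sigma+\sigma_{t_0})\ge\tfrac1{16}.
\]
On the other hand, for every $t>0$, \eqref{eq:mass} gives
\[
\int w_q\,d\sigma_t=\EE\big[|w_qM|;\,|M|\le t\big]\le t^{1-q}\,\EE|w_qM|^q\le t^{1-q}.
\]
Let $w:T\to[0,1]$ be a weak$^*$ limit of $w_q$ in $L^\infty(\sigma)$ along a sequence $q\uparrow1$. The first bound shows that $w$ does not vanish almost everywhere, so $wM$ is a non-zero sub-chaos. The second shows that $\int w\,d\sigma_t\le1$ for all $t$, and hence $\EE|wM|\le1$.
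\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{subsec:end}
Apply Lemma \ref{lem:exhaust} to the class of chaoses with finite mean. We obtain $M=\sum_jN_j+\mu$, where $\mu$ has no non-zero sub-chaos of finite mean. By Lemma \ref{lem:sub}(c), each $\EE N_j$ is $\gamma$-regular. It is absolutely continuous with respect to $\sigma$, so it equals $\varphi_j\sigma|_{R_\gamma}$ for some $\varphi_j\ge0$, and uniqueness gives $N_j=\varphi_jM^\sigma_\gamma$.

Put $\varphi=\sum_j\varphi_j$. Since $M$ is finite, $M^\sigma_\gamma(\varphi=\infty)=0$ almost surely. Thus $\{\varphi=\infty\}\cap R_\gamma$ is $\sigma$-null, and we may take $\varphi$ finite everywhere. This proves the decomposition.

For (ii), Lemma \ref{lem:exhaust} and Proposition \ref{prop:slow} give $\mu=\sum_j\mu_j$ almost surely, where each $\mu_j$ is non-zero and $L_j(t)=\EE[|\mu_j|;|\mu_j|\le t]$ is slowly varying. Each $\mu_j$ has infinite mean, so $L_j$ is unbounded. Slow variation implies $L_j(t)=t^{o(1)}$, and therefore
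\[
\EE|\mu_j|^q\le1+\sum_{k\ge1}e^{(q-1)(k-1)}L_j(e^k)<\infty,\qquad q\in(0,1).
\]
By Markov's inequality, the upper limit in \eqref{eq:exponent} is at most $-1$. It cannot be smaller, because the mean is infinite.

For (i), let $0<\beta<\gamma$. Apply Theorem \ref{theo:transfer} to $\mu_j$ with $q=\beta/\gamma$ and any $p\in(1,1/q)$. It shows that $\sigma_{\mu_j}$ is $\beta$-regular, and by Lemma \ref{lem:sub}(a) so is $\sigma_\mu$. Since $\beta<\gamma$ was arbitrary, $\mu$ is carried by $\{\gamma_c\ge\gamma\}$.

Finally, suppose that $\mu$ charges $\{\gamma_c>\gamma\}$ with positive probability. Then its restriction to $R_{\gamma''}$ is non-zero for some rational $\gamma''>\gamma$. By Proposition \ref{prop:rigid}, this restriction has a non-zero sub-chaos of finite mean, which contradicts the choice of $\mu$. Hence $\mu$ is carried by $\{\gamma_c=\gamma\}$. \qed

\appendix
\section{Sharpness of the tail estimate}\label{app:sharp}
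The following construction shows that the slowly varying functions in Theorem \ref{theo:main} obey no universal bound. It also gives chaoses with infinite mean whose tails differ from those in Theorem \ref{theo:wong}.

\begin{prop}
Let $\epsilon(t)\ge0$ tend to $0$ as $t\to\infty$. There are a Gaussian field and a non-zero chaos $M$ such that every non-zero sub-chaos $N$ satisfies
\[
\limsup_{t\to\infty}t^{1-\epsilon(t)}\,\PP(|N|>t)=\infty.
\]
\end{prop}

\begin{proof}
Let $\alpha\in(0,1)$ and $b>0$. Put $m=\lceil1/\PP(\xi_1>\alpha b)\rceil$ and $u_i=(1-\alpha)e^{b\xi_i-\alpha b^2}$ for $i\le m$. We use the classical low-temperature limit of the random energy model \cite{BKL02}. As $b\to\infty$, the sum $\sum_iu_i$ converges in law to a variable with Laplace transform
\[
\exp\big(-\Gamma(1-\alpha)(1-\alpha)^\alpha\lambda^\alpha\big),
\]
and $\PP(\max_iu_i>t)\to1-\exp(-((1-\alpha)/t)^\alpha)$. The limiting sum tends to $1$ in probability as $\alpha\uparrow1$.

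For each $k\ge1$ we can therefore choose $\alpha_k$, then $t_k\ge k$, and then $b_k$, so that the corresponding variables $(u_{k,i})_{i\le m_k}$ and their sum $Y_k$ satisfy
\begin{equation}\label{eq:blocks}
\PP(|Y_k-1|\ge2^{-k})<2^{-k},\qquad\PP\big(\max_iu_{k,i}>kt_k\big)>k\,t_k^{-1+\epsilon(t_k)}.
\end{equation}
Use independent Gaussian variables $\xi_{k,i}$ for the different blocks. Let
\[
T=\prod_k\{1,\dots,m_k\},\qquad X(x)=\sum_kb_k\xi_{k,x_k},\qquad M=\bigotimes_k\sum_iu_{k,i}\delta_i,
\]
with $M=0$ on the null set where $\prod_kY_k$ does not converge to a finite positive limit. Then $M$ is a non-zero chaos with parameter $1$.

Let $N$ be a non-zero sub-chaos. By \eqref{eq:cov}, $N(\{x_k=i\})=u_{k,i}c_{k,i}$, where the $c_{k,i}$ do not depend on block $k$ and satisfy $c_{k,i}\le C_k:=\prod_{l\ne k}Y_l$. Choose $\delta,C,\pi_0>0$ such that, for all large $k$,
\[
\PP(|N|\ge\delta,\ Y_k\le2,\ C_k\le C)\ge\pi_0.
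\]
Let $G_k=\{i:c_{k,i}\ge\delta/4\}$. On the event above, $\sum_{i\in G_k}u_{k,i}\ge\delta/(2C)$. The $u_{k,i}$ are exchangeable and independent of $G_k$, so
\[
\frac{\pi_0\delta}{2C}\le\EE\Big[1_{\{Y_k\le2\}}\sum_{i\in G_k}u_{k,i}\Big]\le2\,\EE\big[\#G_k/m_k\big].
\]
The index of the largest $u_{k,i}$ is uniform and independent of its value. For large $k\ge4/\delta$, \eqref{eq:blocks} therefore gives
\[
\PP(|N|>t_k)\ge\EE\big[\#G_k/m_k\big]\,\PP\big(\max_iu_{k,i}>kt_k\big)\ge\frac{\pi_0\delta}{4C}\,k\,t_k^{-1+\epsilon(t_k)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BKNSW15}
\bibitem[ABM12]{ABM12} G.~Alsmeyer, J.~D.~Biggins and M.~Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40 (2012).
\bibitem[BJRV13]{BJRV13} J.~Barral, X.~Jin, R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and KPZ duality. \emph{Comm. Math. Phys.} 323 (2013).
\bibitem[BKL02]{BKL02} A.~Bovier, I.~Kurkova and M.~L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models. \emph{Ann. Probab.} 30 (2002).
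\bibitem[BKNSW15]{BKNSW15} J.~Barral, A.~Kupiainen, M.~Nikula, E.~Saksman and C.~Webb. Basic properties of critical lognormal multiplicative chaos. \emph{Ann. Probab.} 43 (2015).
\bibitem[BL20]{BL20} M.~Biskup and O.~Louidor. Conformal symmetries in the extremal process of two-dimensional discrete Gaussian free field. \emph{Comm. Math. Phys.} 375 (2020).
\bibitem[CCFG26]{CCFG26} Y.~Cai, B.~Chen, X.~Fang and F.~Guo. Critical Gaussian multiplicative chaos on the circle is Rajchman. arXiv:2608.28328.
\bibitem[DL83]{DL83} R.~Durrett and T.~M.~Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983).
\bibitem[DRSV14a]{DRSV14a} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. \emph{Ann. Probab.} 42 (2014).
\bibitem[DRSV14b]{DRSV14b} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas. Renormalization of critical Gaussian multiplicative chaos and KPZ relation. \emph{Comm. Math. Phys.} 330 (2014).
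\bibitem[Har04]{Har04} G.~Harg\'e. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Related Fields} 130 (2004).
\bibitem[Hu97]{Hu97} Y.~Hu. It\^o--Wiener chaos expansion with exact residual and correlation, variance inequalities. \emph{J. Theoret. Probab.} 10 (1997).
\bibitem[JS17]{JS17} J.~Junnila and E.~Saksman. Uniqueness of critical Gaussian chaos. \emph{Electron. J. Probab.} 22 (2017).
\bibitem[Kah85]{Kah85} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).
\bibitem[Lac24a]{Lac24a} H.~Lacoin. Critical Gaussian multiplicative chaos revisited. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).
\bibitem[Lac24b]{Lac24b} H.~Lacoin. Critical Gaussian multiplicative chaos for singular measures. \emph{Stochastic Process. Appl.} 175 (2024).
\bibitem[LX26]{LX26} Z.~Liu and Z.~Xie. Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC. arXiv:2609.12820.
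\bibitem[MRV16]{MRV16} T.~Madaule, R.~Rhodes and V.~Vargas. Glassy phase and freezing of log-correlated Gaussian potentials. \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem[Pow18]{Pow18} E.~Powell. Critical Gaussian chaos: convergence and uniqueness in the derivative normalisation. \emph{Electron. J. Probab.} 23 (2018).
\bibitem[Pre73]{Pre73} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem[PV18]{PV18} G.~Paouris and P.~Valettas. A Gaussian small deviation inequality for convex functions. \emph{Ann. Probab.} 46 (2018).
\bibitem[Sha16]{Sha16} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct. Anal.} 270 (2016).
\bibitem[Won19]{Won19} M.~D.~Wong. Tail universality of critical Gaussian multiplicative chaos. arXiv preprint, December 2019.
\bibitem[Won26]{Won26} M.~D.~Wong. Power variations of critical Gaussian multiplicative chaos and their spectral applications. arXiv:2609.35681.
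\end{thebibliography}

\end{document}
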